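# DEDEKIND SYMBOLS OF A SINGLE REAL QUADRATIC FIELD

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* We find the limit distribution of the classical Dedekind symbol, and of non-commutative symbols given by iterated Eisenstein integrals, along the closed geodesics of one real quadratic field. There is no averaging over the discriminant $D$, and the arcs may have length $(\log D)^{1+o(1)}$. In particular, the partial zeta values $\zeta(C,0)$ obey a Cauchy law if the regulator is of this size and the field has neither small principal ideals nor a unit of norm $-1$. The proof uses a zero-free region which is known for all but $O(X^\varepsilon)$ discriminants $D\le X$.

## 0. Introduction: Dedekind symbols along closed geodesics

Dedekind sums measure the failure of $\log\eta(z)$ to be modular. On hyperbolic elements of $SL(2,\mathbf Z)$ they give a conjugacy invariant, the Rademacher symbol $\Psi$. It is the alternating sum of partial quotients over a period. Each narrow ideal class $C$ of a real quadratic field defines a hyperbolic conjugacy class, and Meyer's theorem (cf. [Za]) says that, with a suitable orientation,
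$$\Psi(C)=12\,\zeta(C,0).\tag{0.1}$$
Manin [Ma] replaced sums along a continued fraction by ordered products, and period integrals by iterated integrals. We ask how such symbols are distributed when the field is given and only the class varies.

Vardi [Va] proved a Cauchy law for Dedekind sums, averaged over denominators. Sarnak and Mozzochi ([Sa], [Mo]) proved one for $\Psi$, averaged over all closed geodesics of bounded length, and hence over fields. Recently El-Baz, Strömbergsson and Wu [ESW] removed the average from Vardi's theorem, and Kim and Lee [KiLe] obtained the Gaussian counterpart. Both papers cut the continued fraction of $a/q$ into two halves, exchanged by inversion modulo $q$.

For a single field, Duke's theorem [Du] describes arcs of bounded length. Long arcs present a new difficulty. The geodesics have total length about $\sqrt D$, so an arc of length $\frac12\log D$ already exhausts the available randomness. A period consists of two or more such arcs, and there is no inversion relating them. We treat any number $(\log D)^{o(1)}$ of these arcs. Longer periods, and symbols of cusp forms, are not treated.

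Section 1 states the results. Section 2 shows that almost all tuples of points on an arc behave independently. It rests on Linnik's ergodic method (cf. [ELMV]). Averaging over split primes is also combined with a count of pairs in K.-S. Kim's work [Ki] on mixing of CM points. Section 3 deals with the exceptional pairs, by an argument in the spirit of Erdős and Hooley on divisors in short intervals (cf. [HaTe]). Section 4 completes the proof, using a sampling device of Katz and Trevisan [KaTr].

## 1. Lattices, symbols and limit laws

**1.1. Notation.** Let $D>0$ be a fundamental discriminant, $\chi$ its character, and $\mathcal O\subset\mathbf R^2$ the ring of integers of $\mathbf Q(\sqrt D)$. Put
$$R:=\log\sqrt D,\qquad \mathrm{Reg}:=\log\varepsilon_+\ge R,$$
where $\varepsilon_+>1$ generates the totally positive units. An ideal, an element of $\mathcal O$, or a lattice vector is *primitive* if no rational integer $>1$ divides it. The divisor function is $\tau$.

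Let $\mathcal L$ be the space of unimodular lattices in $\mathbf R^2$, with its Haar probability measure. Put
$$g_s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
The $\mathcal O$-stable lattices form a compact abelian group $\Omega\subset\mathcal L$, under multiplication followed by rescaling. Each fractional ideal $\mathfrak a$ defines an element $[\mathfrak a]$ of it. The components of $\Omega$ are $g_s$-orbits of period $\mathrm{Reg}$, one for each narrow class. Their total length is $|\Omega|=\sqrt D\,L(1,\chi)$. The symbols $\mathbf P,\mathbf E$ refer to the uniform probability measure on $\Omega$.

Sums over $v$ always run over the primitive vectors $v=(v_1,v_2)$ of a lattice $\Lambda$, modulo sign. Put
$$s(v):=\tfrac12\log|v_2/v_1|,\qquad n(v):=1/(v_1v_2).$$
Then $|g_sv|^2=2\cosh(2s-2s(v))/|n(v)|$.

**1.2. The symbols.** Suppose that $\Lambda$ meets the axes only at $0$. Its relative minima form a chain $v^{j+1}=a(v^j)v^j+v^{j-1}$, in which the $a(v^j)$ are the partial quotients. Classically, the signs of $n(v^j)$ alternate, $0<|n(v^j)|-a(v^j)<2$, and every $v$ with $|n(v)|>2$ belongs to the chain. Put
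$$\Psi_T(\Lambda):=\sum_{0\le s(v^j)<T}\operatorname{sgn}n(v^j)\cdot a(v^j).$$
For $T=\mathrm{Reg}$ this is the symbol (0.1).

Now let $A_2,A_3,\dots$ be non-commuting variables, and $G_k(\Lambda):=\sum_v(v_1+iv_2)^{-2k}$. For a form $\omega$, write
$$J_a^b(\omega)=1+\sum_{d\ge1}\int_{a<s_1<\dots<s_d<b}\omega(s_1)\cdots\omega(s_d).$$
Put
$$\mathcal D_T(\Lambda):=J_0^T\Big(\sum_{k\ge2}A_kT^{-k}G_k(g_s\Lambda)\,ds\Big).$$
Along the geodesic of a quadratic form $Q$, the form $G_k\,ds$ is a constant multiple of $E_{2k}(z)Q(z,1)^{k-1}dz$. So this is the construction of [Ma], sec. 2, for Eisenstein series, with $Q$ in place of the square of a linear form.

**1.3. Two conditions.** A character $\xi$ of $\Omega$ is an unramified Hecke character. Define $t_\xi$ by $\xi(g_s[\mathcal O])=e^{it_\xi s}$. Fix $0<\delta\le1/8$.

**(Z)** *The function $L(s,\chi)$, and all $L(s,\xi)$ with $\xi\ne1$, $|t_\xi|\le D$, have no zeros in $\operatorname{Re}s>1-\delta$, $|\operatorname{Im}s|\le D$.*

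**(P)** *Every primitive $\beta=(\beta_1,\beta_2)\in\mathcal O$ with $|\beta_1\beta_2|<R$ and $\frac12\big|\log|\beta_2/\beta_1|\big|\le T+1$ is a unit of norm $1$.*

**1.3.1. Remarks.** a) Condition (Z) follows from the Riemann hypothesis for these functions. Unconditionally, *for every $\varepsilon>0$ there is a $\delta$ such that (Z) holds for all but $O(X^\varepsilon)$ discriminants $D\le X$.*

In fact, Dirichlet $L$-functions have no zeros in $\operatorname{Re}s>7/8$ by [Op]. This settles $\chi$ and the genus characters. Any other $\xi$ gives a cuspidal representation of $GL(2)$ with analytic conductor $O(D^3)$. Its central character $\chi$ determines $D$. The cuspidal representations of analytic conductor $\le Y$ have altogether $O_\varepsilon(Y^{C\delta+\varepsilon})$ zeros in $\operatorname{Re}s>1-\delta$, $|\operatorname{Im}s|\le Y$, with $C$ absolute [HuTh]. The claim follows.

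For $\xi$ of finite order, a zero-free half-plane is proved in [Li]. Thus only characters of infinite order can cause exceptions.

b) Some condition like (P) is necessary. A unit of norm $-1$ forces $\Psi(C)=0$. More generally, if $\beta$ has small norm, a large $|n(v)|$ is accompanied by a large $|n(\beta v)|$.

One can read (P) off the continued fraction of the field. For example, $\sqrt{a^2b^2+a}=[ab;\overline{2b,2ab}]$. So if $D=4(a^2b^2+a)$ is fundamental and $a\ge R$, then (P) holds for all $T$.

**1.4. Theorem.** *Let $D\to\infty$, and let $T=T(D)$ satisfy*
$$R/2\le T\le\mathrm{Reg},\qquad T\le R^{1+o(1)}.$$
*Assume (Z) and (P). Let $\Lambda$ be uniformly distributed in $\Omega$.*

*(i) The set of points $(s(v)/T,\ Tv_1v_2)$ with $0\le s(v)<T$ converges in law to the Poisson process $\Pi$ of intensity $6/\pi^2$ on $[0,1]\times\mathbf R$.*

*(ii) $\Psi_T(\Lambda)/T$ converges in law to the centered Cauchy distribution of scale $6/\pi$.*

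*(iii) The coefficients of $\mathcal D_T(\Lambda)$ converge jointly in law to those of the product, taken in the order of increasing $t$,*
$$\prod_{(t,y)\in\Pi}J_{-\infty}^{\infty}\Big(\sum_{k\ge2}\frac{A_k\,ds}{(2|y|\sinh 2s+2iy)^k}\Big).$$

Taking $T=\mathrm{Reg}$ and using the dictionary of 1.6 below, we get:

**1.5. Corollary.** *Let $D\to\infty$ through discriminants satisfying (Z) and $\mathrm{Reg}\le(\log D)^{1+o(1)}$. Assume that there is no unit of norm $-1$, and no primitive principal ideal of norm strictly between $1$ and $R$. Then, for a random narrow class $C$,*
$$\mathbf P\Big(\frac{2\pi\,\zeta(C,0)}{\mathrm{Reg}}\le x\Big)\to\frac12+\frac{\arctan x}{\pi}.$$
*Moreover, for $y>0$, the least norm of an integral ideal in $C$ exceeds $y\sqrt D/\mathrm{Reg}$ with probability tending to $e^{-6y/\pi^2}$.*

**1.6. First estimates.** From now on the assumptions of Theorem 1.4 are in force. By (Z) and the explicit formula, for $\xi$ as in (Z) and $y\le\sqrt D$,
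$$\sum_{\mathrm{Nm}\,\mathfrak p\le y}\xi(\mathfrak p)\log\mathrm{Nm}\,\mathfrak p\ll y^{1-\delta}R^3,\qquad\sum_{p\le y}\chi(p)\log p\ll y^{1-\delta}R^3.\tag{1.1}$$
Hence $\sum_{p\le y}\chi(p)/p=O(\log\log R)$. Another standard consequence of (Z) is $L(1,\chi)=R^{o(1)}$, so that $|\Omega|=\sqrt D\,R^{o(1)}$.

Let $\rho(q)$ be the number of primitive ideals of norm $q$. It is multiplicative, with $\rho(p)=1+\chi(p)$ and $\rho(p^j)\le2$. For any multiplicative $0\le\varphi\le\tau^2$ and $y\ge2$ one has ([HaTe], ch. 0)
$$\sum_{q\le y}\varphi(q)\ll\frac y{\log y}\exp\sum_{p\le y}\frac{\varphi(p)}p.\tag{1.2}$$
For $y\le\sqrt D$ this gives $\sum_{q\le y}\rho(q)\le yR^{o(1)}$ and $\sum_{q\le y}\rho(q)/q\le R^{1+o(1)}$.

If $v$ is primitive in $\Lambda\in\Omega$, then $\Lambda=v\,\mathfrak a(v)^{-1}$ for a primitive integral ideal $\mathfrak a(v)$. Its norm is
$$q(v)=\sqrt D/|n(v)|.$$
The pairs $(\Lambda,\pm v)$ correspond bijectively to the triples $(\mathfrak a(v),\operatorname{sgn}n(v),s(v))$. Therefore
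$$\mathbf E\sum_vF\big(\mathfrak a(v),\operatorname{sgn}n(v),s(v)\big)=\frac1{|\Omega|}\sum_{\mathfrak a,\pm}\int F(\mathfrak a,\pm,s)\,ds.\tag{1.3}$$
In particular, for any interval $I$ and any $Y\ge1$,
$$\mathbf E\,\#\{v:\ s(v)\in I,\ |n(v)|\ge Y\}\le|I|\,R^{o(1)}/Y.\tag{1.4}$$
It follows that, with probability $1-o(1)$,
$$g_s\Lambda\text{ has no nonzero vector shorter than }1/R\text{ for }-R\le s\le T+R.\tag{1.5}$$

## 2. Independence at almost all times

**2.1. Notation.** A *test function* is a function $f:\mathcal L\to[-1,1]$ satisfying
$$|f(\gamma\Lambda)-f(\Lambda)|\le R^{O(1)}\|\gamma-1\|\qquad(\gamma\in SL(2,\mathbf R)).$$
Put $m=\lfloor T\rfloor$, and choose test functions $f_0,\dots,f_{m-1}$. Write
$$X_j(\Lambda)=f_j(g_j\Lambda),\qquad \mu_j=\int_{\mathcal L}f_j,\qquad X_S=\prod_{j\in S}X_j,\qquad \mu_S=\prod_{j\in S}\mu_j.$$
Fix $k\ge2$, and put
$$\eta=R^{-3k},\qquad\Delta=\lceil(\log R)^4\rceil,\qquad M=\Delta^3T/R=R^{o(1)}.$$
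We say that a set $S$ with $|S|<k$ *influences* an index $j\notin S$ if
$$|\mathbf E\,X_S(X_j-\mu_j)|>\eta.$$

**2.2. Theorem.** *For large $D$, and any set $W$ of indices, at most $M(|W|+1)$ indices are influenced by subsets of $W$.*

Take $W=\emptyset$ and all $f_j$ equal. Since $\mathbf P$ is $g_s$-invariant, either all indices are influenced or none is. Hence every test function satisfies
$$\Big|\mathbf Ef-\int_{\mathcal L}f\Big|\le\eta.\tag{2.1}$$

The proof of the theorem needs three preparations. The first is a form of Linnik's basic lemma.

**2.3. Lemma.** *Let the nonzero vectors of $\Lambda_0\in\mathcal L$ have length $\gg1/R$. Let $B\subset[0,1]$ be a union of dyadic intervals of length $\ge e^{-R}$. Let $U_B$ consist of the lattices $b\,u(x)\Lambda_0$, where $x\in B$ and $b$ is lower triangular with $\|b-1\|\le1/2$. Then*
$$\mathbf P(U_B)\le R^{O(1)}|B|^{1/2}.$$

**Proof.** Divide $[0,1]$ into dyadic intervals $I$ of length $\asymp e^{-R}$, so that $B$ is a union of some of them. By Cauchy–Schwarz it suffices to show that $\sum_I\mathbf P(U_I)^2\le R^{O(1)}e^{-R}$. A lattice lies in at most $R^{O(1)}$ of the sets $U_I$. Two lattices in the same $U_I$ satisfy
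$$\Lambda^*=\gamma\Lambda,\qquad\|\gamma\|\ll1,\qquad|\gamma_{12}|\ll e^{-R}.\tag{2.2}$$
So it is enough to prove that the pairs (2.2) in $\Omega^2$ have area at most $\sqrt D\,R^{O(1)}$.

The lattice $\Lambda$ is stable under both $\mathcal O$ and $\gamma^{-1}\mathcal O\gamma$. Put $H=\operatorname{diag}(\sqrt D,-\sqrt D)$ and $H^*=\gamma^{-1}H\gamma$. Then
$$w:=\operatorname{tr}(HH^*)-2D=4D\gamma_{12}\gamma_{21}$$
is an integer of size $O(\sqrt D)$.

If $w=0$, the endomorphism $H-H^*$ of $\Lambda$ kills an axis, which is an irrational line. Hence it vanishes, and $\gamma$ is diagonal. These pairs have area $O(|\Omega|)$.

Let $w\neq0$. In an oriented basis of $\Lambda$, the pair $(H,H^*)$ is an absolutely irreducible pair of integer matrices. Its $GL(2,\mathbf Q)$-conjugacy class is determined by $w$. The number of $SL(2,\mathbf Z)$-classes which occur is therefore at most $2\prod_p\nu_p$, where $\nu_p$ counts the vertices of the Bruhat–Tits tree stable under both rings.

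These vertices form a path. Indeed, the maximal order $\mathcal O$ never acts by scalars modulo $p$, so each vertex has at most two stable neighbours. If the path has length $l$, then $H,H^*$ are simultaneously triangular modulo $p^l$. Hence $p^l$ divides $\operatorname{tr}(HH^*)^2-4D^2=w(w+4D)$. Thus there are at most $2\tau(|w(w+4D)|)$ classes.

A class determines $(\Lambda,\Lambda^*,\pm\gamma)$ up to replacement by $(g_a\Lambda,g_b\Lambda^*,\pm g_b\gamma g_{-a})$. Since $|\gamma_{11}|\asymp1$ and $D^{-1}\ll|\gamma_{12}|\ll1$, the admissible $(a,b)$ have area $O(R)$. Finally, the sum of $\tau(|w(w+4D)|)$ over our range is at most $\sqrt D\,R^{O(1)}$, by Cauchy–Schwarz and Shiu's bound [Sh] for $\tau^2$ in short intervals. ∎

**2.4. Averaging over split primes.** Put $P=R^{4/\delta}$ and $r=\lceil(\log R)^2\rceil$. Choose $\mathfrak p_1,\dots,\mathfrak p_r$ independently and uniformly among the split prime ideals with norm in $(P,2P]$. With probability $1-o(1)$ their norms are distinct. Let $N$ be the product of these norms, so that $\log N=o(\Delta)$.

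For $\ell\mid N$, let $\Lambda_\ell$ be the product in $\Omega$ of $\Lambda$ and the $[\mathfrak p_i]$ with $\mathfrak p_i\mid\ell$. Write $\langle\cdot\rangle$ for the average over $\ell\mid N$.

The operator $Y\mapsto\langle Y(\Lambda_\ell)\rangle$ multiplies a character $\xi$ by $\prod_i(1+\xi(\mathfrak p_i))/2$. By (1.1), the mean square of this factor, over the choice of the primes, is at most $(2/3)^r$ whenever $\xi\ne1$ and $|t_\xi|\le D$.

Apply this to the functions $Y=X_S(X_j-\mu_j)$ with $|S|<k$. There are $R^{O(1)}$ of them. They are $R^{O(1)}$-Lipschitz along the flow, so their components with $|t_\xi|>D$ have norm at most $R^{O(1)}/D$. By Chebyshev's inequality, we can fix the primes so that, with $\mathbf P$-probability $1-o(1)$,
$$|\langle Y(\Lambda_\ell)\rangle-\mathbf EY|\le\eta/2\quad\text{for all these }Y.\tag{2.3}$$

Next we extend the construction beyond $\Omega$. Let $\mathcal L_N\cong SL(2,\mathbf R)/\Gamma_0(N)$ be the space of pairs $z=(\Lambda,\Lambda')$, where $\Lambda\in\mathcal L$ and $\Lambda'\subset\Lambda$ has index $N$. Put
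$$z_\ell=\ell^{-1/2}(\Lambda'+\ell\Lambda).$$
For $\Lambda\in\Omega$ and $z(\Lambda):=(\Lambda,\mathfrak p_1\cdots\mathfrak p_r\Lambda)$, we have $z(\Lambda)_\ell=\Lambda_\ell$.

We use two standard spectral facts. First, averaging over the sublattices of index $p$ has norm at most $2p^{-1/4}\le1/2$ on functions of mean zero in $L^2(\mathcal L)$ (cf. [COU]). Under Haar measure, $z_{\ell'}$ is a random Hecke neighbour of $z_\ell$ of index $\ell\ell'/\gcd(\ell,\ell')^2$. So if $\int h=0$, $|h|\le2$, and $c_\ell\in[-1,1]$, then
$$\int_{\mathcal L_N}\langle c_\ell\,h(z_\ell)\rangle^2\le4(3/4)^r.\tag{2.4}$$

Second, there are absolute constants $C,\kappa>0$ with the following property. Let $F$ be a function on $\mathcal L_N$ whose modulus and Lipschitz constant are at most $K$. Let $z_1$ have no nonzero vector shorter than $1/Y$, where $Y\ge1$. Then for $s\ge0$,
$$\int_0^1F(g_su(x)z)\,dx=\int_{\mathcal L_N}F+O\big(K(NY)^Ce^{-\kappa s}\big).\tag{2.5}$$
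This is the usual consequence of exponential mixing, obtained by thickening the horocycle [KlMa]. The uniformity in $N$ comes from Selberg's spectral gap [Se].

**2.5. Lemma.** *Let $z\in\mathcal L_N$. Let $\Delta\le j_1<\dots<j_d\le R/3$ have gaps at least $\Delta$. Let each $h_i$ be a test function minus its mean, and let $c_{i,\ell}\in[-1,1]$. Consider the points $x\in[0,1]$ such that*

*(a) the nonzero vectors of $g_su(x)z_1$ have length $\ge1/(2R)$ for $0\le s\le R$;*

*(b) $|\langle c_{i,\ell}\,h_i(g_{j_i}u(x)z_\ell)\rangle|>\eta/4$ for every $i$.*

*They lie in a union of dyadic intervals of length $\ge e^{-R}$, of total measure at most $e^{-d}$.*

**Proof.** Let $\mathcal P_i$ and $\mathcal P_i'$ be the coarsest dyadic partitions of $[0,1]$ with mesh at most $e^{-2j_i-\Delta}$ and $e^{-2j_i+\Delta}$, respectively. Then $\mathcal P_i'$ refines $\mathcal P_{i-1}$. Let $B_i$ be the union of the intervals of $\mathcal P_i$ which contain a point satisfying (a) and the $i$-th inequality (b).

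Define $F$ on $\mathcal L_N$ by $F(y)=\langle c_{i,\ell}h_i(y_\ell)\rangle^2$. The Lipschitz bound gives $F(g_{j_i}u(x)z)\ge\eta^2/64$ throughout $B_i$.

Let $I=[x_0,x_0+e^{-2\sigma})\in\mathcal P'_i$ meet $B_i$. Then $j_i-\sigma=\Delta/2+O(1)$, and
$$g_{j_i}u(x_0+e^{-2\sigma}x)z=g_{j_i-\sigma}\,u(x)\,g_\sigma u(x_0)z.$$
By (a), the nonzero vectors of $g_\sigma u(x_0)z_1$ have length $\gg1/R$. By (2.4) and (2.5), the mean of $F(g_{j_i}u(x)z)$ over $I$ is therefore smaller than any fixed power of $1/R$. Hence $|B_i\cap I|\le|I|/e$. Induction gives $|B_1\cap\dots\cap B_d|\le e^{-d}$. ∎

**2.6. Proof of Theorem 2.2.** Consider an interval $[a+\Delta,a+R/3]$ with $-\Delta\le a\le T$. Suppose that it contains indices $j_1<\dots<j_d$, with gaps at least $\Delta$, which are influenced by sets $S_1,\dots,S_d\subset W$. Put $h_i=f_{j_i}-\mu_{j_i}$. By (2.3), with probability at least $1/2$, the lattice $\Lambda$ satisfies both (1.5) and
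$$|\langle X_{S_i}(\Lambda_\ell)\,h_i(g_{j_i}\Lambda_\ell)\rangle|>\eta/2\qquad(1\le i\le d).\tag{2.6}$$

The part of $\mathcal L_N$ where $z_1$ has no nonzero vector shorter than $1/R$ has an $e^{-\Delta}$-net of $e^{O(\Delta)}$ points. Sort our lattices according to a choice of net points near $g_az(\Lambda)$ and near each $g_jz(\Lambda)$, $j\in W$. There are $e^{O(\Delta(|W|+1))}$ sorts.

Within one sort, $X_{S_i}(\Lambda_\ell)=c_{i,\ell}+o(\eta)$ with constants $c_{i,\ell}$. Moreover $g_az(\Lambda)=b\,u(x)z$, where $z$ is fixed, $x\in[0,1]$, and $b=1+O(e^{-\Delta})$ is lower triangular.

For $s\ge0$ we have $g_sbg_{-s}=1+O(e^{-\Delta})$. Thus (1.5) and (2.6) imply that $x$ satisfies (a) and (b) of Lemma 2.5, for the times $j_i-a$. By Lemmas 2.5 and 2.3, one sort has probability at most $R^{O(1)}e^{-d/2}$.

Summing over the sorts gives $d\ll\Delta(|W|+1)$. So the interval contains $O(\Delta^2(|W|+1))$ influenced indices. Since $O(T/R)$ such intervals cover all indices, the theorem follows. ∎

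## 3. Pairs of large partial quotients

Theorem 2.2 leaves a few exceptional time differences uncontrolled. The next bound is much weaker than independence, but it holds for all differences. Put $Z=R^{0.999}$, and call $v$ *large* if $|n(v)|\ge Z$.

An interval of length one contains $s(v)$ for at most one $v$ with $|n(v)|\ge10$, because two such vectors would have determinant smaller than $1$.

**3.1. Proposition.** *Let $0\le i<j<m$. The probability that there are large vectors $v,v'$ with $s(v)\in[i,i+1)$ and $s(v')\in[j,j+1)$ is $O(R^{-1.02})$.*

**Proof.** A *pair* will mean a triple $(\Lambda,\pm v,\pm v')$ with $s(v),s(v')$ in these intervals, the vectors being large or not. The *mass* of a set of pairs is their expected number. Write $\mathfrak a,\mathfrak a'$ for the two ideals and $q,q'$ for their norms. Put $x=\sqrt D/Z$, so that $v$ is large exactly when $q\le x$.

Write $\Lambda=y\mathfrak b$, $v=y\alpha$, $v'=y\alpha'$, with $y\in\mathbf R^2$ and $\alpha,\alpha'$ in a fractional ideal $\mathfrak b$. The element $\beta=\alpha'\bar\alpha/\mathrm{Nm}\,\mathfrak b$ satisfies
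$$(\beta)=\bar{\mathfrak a}\mathfrak a',\qquad\tfrac12\log|\beta_2/\beta_1|=s(v')-s(v).$$
Write $\beta=g\beta_0$, with $g\in\mathbf N$ and $\beta_0$ primitive.

We will twice use an elementary fact. A centered rectangle contains $O(\text{area}/\text{covolume})$ points of a lattice, unless all the points that it contains lie on one line.

*STEP 1: atypical norms.* Put $G=\exp\sqrt R$ and $L=\lfloor\frac1{16}\log_2R\rfloor$. For $0\le l<L$, let $P_l$ be the set of split primes with
$$256^l\sqrt R<\log p\le16\cdot256^l\sqrt R.$$
By (1.1), $\sum_{p\in P_l}\rho(p)/p=\log16+o(1)$. Call $q\le x$ *typical* if

- $q\ge x/R$ and $\tau(q)\le R^3$;
- $p^2\nmid q$ for all primes $p>G$;
- $q$ has a prime factor in at least $L/2$ of the sets $P_l$.

By (1.2), the sum of $\rho(q)$ over the $q$ failing one of the first two conditions is at most $xR^{-1+o(1)}$. For the third condition, apply (1.2) to each choice of $\lceil L/2\rceil$ omitted sets. This gives at most
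$$xR^{o(1)}\,2^L(16-o(1))^{-L/2}=xR^{-1/16+o(1)}.$$
A vector has at most one large partner. By (1.3), the large pairs with $q$ or $q'$ atypical therefore have mass at most $Z^{-1}R^{-1/16+o(1)}$.

*STEP 2: typical large pairs with $g>G$.* Since $\mathfrak a$ and $\mathfrak a'$ are primitive, a given $\beta$ allows at most $\rho(g)\tau(|\mathrm{Nm}\,\beta_0|)$ ideals $\mathfrak a$. By (1.3), each choice of $\beta$ and $\mathfrak a$ has mass $O(1/|\Omega|)$. Moreover, $\beta_0\in g^{-1}\mathcal R$, where $\mathcal R$ is a fixed centered rectangle of area $O(x^2)$.

Suppose first that $\mathcal O\cap g^{-1}\mathcal R$ does not lie on a line. Then it has $O(\sqrt D/g^2)$ elements. Typicality gives $\tau(|\mathrm{Nm}\,\beta_0|)\le R^6$. So all such $g>G$ together contribute at most $R^{O(1)}G^{-1/2}$.

The rectangles are nested, so the remaining $g$ all involve one and the same $\pm\beta_0$. If it occurs in a pair, it is not a unit of norm $1$. Otherwise $v'=\pm\beta_0v$, contrary to $0<s(v')-s(v)<\mathrm{Reg}$. By (P), therefore, $n_0:=|\mathrm{Nm}\,\beta_0|\ge R$. Its contribution is
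$$\ll\frac{\tau(n_0)}{|\Omega|}\sum_{g\le x/\sqrt{n_0}}\rho(g)\le Z^{-1}R^{-1/3+o(1)}.$$

*STEP 3: moving primes from one ideal to the other.* Take a typical large pair with $g\le G$. For each $l$ for which it exists, let $p_l$ be the least prime of $P_l$ dividing $qq'$. There are at least $L/2$ such primes, and they depend only on the ideal $(\beta)$. Since $p_l\nmid g$, the part of $(\beta)$ above $p_l$ is a power $\mathfrak p_l^{e_l}$ of a single prime ideal, with $e_l\in\{1,2\}$.

Suppose that $\mathfrak p_l\mid\mathfrak a'$. Multiply $\Lambda$ by $[\mathfrak p_l]$, and replace $v,v'$ by the primitive vectors of the new lattice on the same lines. Then $\bar{\mathfrak a}$ becomes $\bar{\mathfrak a}\mathfrak p_l$, and $\mathfrak a'$ becomes $\mathfrak a'\mathfrak p_l^{-1}$. The ideal $(\beta)$ and both times are unchanged. The move is reversible. It preserves mass, because it is a translation of $\Omega$.

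These moves and their inverses place our pair in an equivalence class of $\prod(e_l+1)\ge2^{L/2}$ pairs. The values of $q$ at two different members have ratio $\prod p_l^{d_l}$, where $|d_l|\le2$ and not all $d_l$ vanish. Each $p_l$ exceeds both $G$ and the sixteenth power of the preceding one. So this ratio lies outside $[1/R,R]$. Hence the class contains only one typical large pair.

Every member of the class has $qq'\le x^2$. We bound the mass of all pairs with this property. By symmetry we may assume $q\le x$. Given $v$, the vector $v'$ lies in a centered rectangle of area $O(\sqrt D/(Z^2q))$. By (1.3) the mass is
$$\ll\frac1{|\Omega|}\sum_{q\le x}\rho(q)\Big(\frac{\sqrt D}{Z^2q}+1\Big)\le R^{1+o(1)}Z^{-2}.$$
Thus the pairs of Step 3 have mass at most
$$2^{-L/2}R^{1+o(1)}Z^{-2}=R^{1-1.998-1/32+o(1)}.$$
All three contributions are $O(R^{-1.02})$. ∎

## 4. Proof of the limit laws

Fix an $O(R)$-Lipschitz function $\psi:\mathbf R\to[0,1]$, supported in $[0,1]$ and equal to $1$ on $[1/R,1-1/R]$. Our test functions will have the form $\sum_v\psi(s(v))\phi(v_1v_2)$, where $\phi$ is supported in $[-\frac1{10},\frac1{10}]$. At most one term of such a sum is nonzero. By Siegel's mean value formula, its Haar mean is $\frac6{\pi^2}\int\psi\int\phi$.

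**4.1. Proof of (i).** Let $\theta:[0,1]\times\mathbf R\to[0,1]$ be Lipschitz with compact support, and put $\lambda=\frac6{\pi^2}\iint\theta$. We must show that the product of $1-\theta$ over our points has expectation tending to $e^{-\lambda}$. Take
$$f_j(\Lambda)=\sum_v\psi(s(v))\,\theta(j/T,Tv_1v_2).$$
Then $0\le X_j\le1$, $\mu_j\ll1/m$, and $\sum\mu_j\to\lambda$. By (1.4), we may replace the product by $\prod(1-X_j)$. By Bonferroni's inequalities it then suffices to prove, for each fixed $d\ge1$, that
$$\sum_{|S|=d}\mathbf EX_S\to\lambda^d/d!.\tag{4.1}$$
We use Theorem 2.2 with $k=2d$.

*STEP 1: a crude moment bound.* Let $|S|\le k$. Select elements of $S$ one at a time, each not influenced by the set selected before it, for as long as this is possible. The resulting set $S_0$ satisfies
$$\mathbf EX_S\le\mathbf EX_{S_0}\le\mu_{S_0}+k\eta\ll m^{-|S_0|}.$$
All other elements of $S$ are influenced by $S_0$. So a given $S_0$ arises from only $R^{o(1)}$ sets $S$. Hence
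$$\sum_{|S|\le k}\mathbf EX_S\le R^{o(1)}.\tag{4.2}$$

*STEP 2: irregular sets.* Call $S$ *regular* if $|\mathbf EX_S-\mu_S|\le|S|\eta$. For $e\le d$, let $\mathcal M_e$ consist of the irregular sets of size $e$ all of whose proper subsets are regular. By (2.1), $\mathcal M_1$ is empty.

If $j\in S\in\mathcal M_e$, then $S\setminus\{j\}$ influences $j$. Thus any set of size $e-1$ lies in at most $kM$ members of $\mathcal M_e$. In particular $|\mathcal M_2|\ll mM$, and Proposition 3.1 gives
$$\sum_{S\in\mathcal M_2}\mathbf EX_S\ll mMR^{-1.02}\ll R^{-0.01}.\tag{4.3}$$

For $e\ge3$ we need a better count. Fix a set $F$ of $e-3$ indices. For each $j$, consider the graph whose edges are the pairs $\{a,b\}$ with $F\cup\{a,b,j\}\in\mathcal M_e$. Let it have $E_j$ edges. Its degrees are at most $kM$, so it contains a matching of $\nu_j\ge E_j/(2kM)$ edges. Clearly $\nu_j\le m$.

Form a random set $W$ by adding to $F$ each index independently with probability $m^{-1/2}$. With probability at least $\nu_j/(2m)$, the set $W$ contains an edge of this matching. In that case a subset of $W$ influences $j$. Taking expectations in Theorem 2.2, we get
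$$\sum_j\frac{\nu_j}{2m}\le M(\sqrt m+k),\qquad\text{whence}\qquad\sum_jE_j\ll M^2m^{3/2}.$$
Summing over $F$ gives $|\mathcal M_e|\ll M^2m^{e-3/2}$. Each $S\in\mathcal M_e$ satisfies $\mathbf EX_S\le\mathbf EX_{S\setminus\{j\}}\ll m^{1-e}$. Therefore
$$\sum_{S\in\mathcal M_e}\mathbf EX_S\ll M^2m^{-1/2}.\tag{4.4}$$

*STEP 3: conclusion.* Given $\Lambda$, form a random set $\mathcal S$ by including each $j$ independently with probability $X_j$. Then $\mathbf P(S\subset\mathcal S)=\mathbf EX_S$.

By (4.3) and (4.4), the probability that $\mathcal S$ contains an irregular set of size $d$ is $O(R^{-0.01})$. By (4.2), $\mathbf E|\mathcal S|^{2d}\le R^{o(1)}$. Cauchy–Schwarz now shows that the irregular sets contribute $o(1)$ to (4.1).

By Step 2 there are only $o(m^d)$ irregular sets of size $d$. So the regular ones contribute $\sum_{|S|=d}\mu_S+o(1)$, which tends to $\lambda^d/d!$. ∎

**4.2. Proof of (ii).** Let $\varphi:\mathbf R\to[0,1]$ be even and Lipschitz, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Fix $0<\varepsilon<1/2$. With $n=n(v)$, split each term of $\Psi_T$ into four parts:
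$$\big[\operatorname{sgn}n\cdot a(v)-n\varphi(\tfrac n{10})\big]+n\big[\varphi(\tfrac n{10})-\varphi(\tfrac nZ)\big]+n\big[\varphi(\tfrac nZ)-\varphi(\tfrac n{\varepsilon T})\big]+n\varphi(\tfrac n{\varepsilon T}).$$

Let $b(\Lambda)$ be the sum of the first parts over the relative minima with $0\le s(v)<1$. This function is bounded and almost everywhere continuous. It has mean zero, being odd under reflection in an axis. The first parts add up to $\int_0^Tb(g_s\Lambda)\,ds+O(1)$.

By (2.1), $\mathbf P$ converges weakly to Haar measure. Cut $[0,T]$ into pieces of a large fixed length and apply the mean ergodic theorem. This shows that the integral is $o(T)$ in $L^1(\mathbf P)$.

Now take either the second or the third parts. Divide them by $T$, weight them by $\psi(s(v)-j)$, and call their sum $X_j$. By (1.4), the weights change the total by $o(1)$ in $L^1$. The $X_j$ come from test functions of mean zero. Theorem 2.2 with $k=2$ gives
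$$\mathbf E\Big(\sum_jX_j\Big)^2\le\sum_j\mathbf EX_j^2+m^2\eta+{\sum}'\,|\mathbf EX_iX_j|,$$
where the last sum has at most $2mM$ terms, all with $i\neq j$.

For the second parts, (2.1) gives $\mathbf EX_j^2\ll Z/T^2$. So the right side is $O(MZ/T)=o(1)$. For the third parts, (2.1) gives $\mathbf EX_j^2\ll\varepsilon/T$, and the last sum is $o(1)$ by Proposition 3.1. So the right side is $O(\varepsilon)+o(1)$.

By (i), the sum of the fourth parts, divided by $T$, converges in law to $\sum_{(t,y)\in\Pi}y^{-1}\varphi(1/(\varepsilon y))$. As $\varepsilon\to0$, its characteristic function at $x$ tends to
$$\exp\Big(\frac6{\pi^2}\int_{\mathbf R}\big(\cos(x/y)-1\big)\,dy\Big)=e^{-6|x|/\pi}.$$
This proves (ii). ∎

**4.3. Proof of (iii).** For $k\ge2$, the terms of $G_k$ other than that of a shortest vector have absolute sum $O_k(1)$. Therefore, with $y=Tv_1v_2$,
$$T^{-k}G_k(g_s\Lambda)=\sum_{|n(v)|\ge10}\big(2|y|\sinh(2s-2s(v))+2iy\big)^{-k}+O(T^{-k}).$$
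The term of $v$ has $L^1(ds)$-norm $O(|y|^{-k})$. By (2.1) and $g_s$-invariance, the terms with $|y|>1/\varepsilon$, together with the error term, have expected $L^1[0,T]$-norm $O(\varepsilon^{k-1})+o(1)$.

Consider the terms with $|y|\le1/\varepsilon$. By (1.4), those with $s(v)\notin[\sqrt T,T-\sqrt T]$ contribute $o(1)$ to this norm, in probability. By (i), the number of the others is bounded in probability. With probability $1-o(1)$, their times are also more than $\sqrt T$ apart.

Each coefficient of an iterated integral is a bounded multilinear function of the integrands in $L^1$. Hence, up to an error tending to zero in probability as $D\to\infty$ and then $\varepsilon\to0$, the series $\mathcal D_T$ is the ordered product of the complete iterated integrals of the remaining terms. By (i), this product converges in law to the part of the stated product with $|y|\le1/\varepsilon$.

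Finally, $\sum_{(t,y)\in\Pi}|y|^{-k}<\infty$ almost surely for each $k\ge2$. So these partial products converge coefficientwise as $\varepsilon\to0$. Theorem 1.4 is proved. ∎
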